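\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand\S{{\mathcal S}}
\newcommand\D{{\mathcal D}}
\newcommand\C{{\mathbf C}}
\newcommand\Z{{\mathbb Z}}
\renewcommand\u{{\mathbf u}}
\renewcommand\d{{\mathbf d}}
\newcommand\ct{\mathrm{ct}}
\newcommand\lt{\mathrm{lt}}
\newcommand\rt{\mathrm{rt}}
\newcommand\tun{\mathrm{tun}}
\newcommand\mt{\mathrm{mt}}
\newcommand\pk{\mathrm{pk}}
\newcommand\fp{\mathrm{fp}}
\newcommand\exc{\mathrm{exc}}
\newcommand\des{\mathrm{des}}
\newcommand\tyc{\mathsf c}
\newcommand\tyo{\mathsf o}
\newcommand\tye{\mathsf e}

\title[Locating all the tunnels of a Dyck path]{A bijection that locates all the tunnels of a Dyck path, and its consequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A bijection of Elizalde and Deutsch counts Dyck paths by the position
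of their tunnels with respect to one vertical line. We extend their
correspondence to all vertical lines at once, and we deduce that the
joint generating function for any finite number of lines is algebraic.

We also determine exactly how far this can be taken. For
$f:\Z\to\Z$, the generating function for 132-avoiding permutations by
fixed points, excedances and $\sum_i f(\pi_i-i)$ is algebraic of degree
at most two if $f(m+1)-f(m)$ has the same value for all but finitely
many $m$. For every other $f$ it is not D-finite.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Tunnels of Dyck paths were introduced in \cite{Eli02,EliPak}, where
their midpoints encode the differences $\pi_i-i$ of a 132-avoiding
permutation. Elizalde and Deutsch \cite{ED} gave a bijection $\Phi_r$
that turns the tunnels with midpoint on, to the left of, and to the
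right of a given vertical line into classical statistics. Their map has
since been compared with other bijections \cite{CK}, extended to
arbitrary reading orders \cite{LTT}, and applied to desarrangements
\cite{HSZ}. As far as we know, the joint distribution has not been
found even for two lines. Recent work on separable permutations
\cite{DGPS} also follows one diagonal at a time.

In Section~\ref{sec:bij} we use $\Phi_0$ to send Dyck paths to certain
strips of cells. In Section~\ref{sec:properties} we show that the rows
of the strip give the midpoints of all the tunnels. We then prove that
the generating function for tunnels and multitunnels on any finite
number of lines, together with left tunnels, right tunnels and peaks,
is algebraic. The generating functions of \cite[Theorems 3, 6 and
11]{ED} are specializations of it.

Section~\ref{sec:gener} contains our main result,
Theorem~\ref{th:main}, which allows infinitely many lines. It
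classifies all the additive statistics of tunnel midpoints that can be
adjoined to those of \cite{ED} without losing algebraicity, or even
D-finiteness.

In Section~\ref{sec:perm} we translate these results to 132-avoiding
permutations. We obtain a limit law for the entries on finitely many
diagonals, and a closed formula for two adjacent diagonals.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\D_n$ be the set of \emph{Dyck paths} of semilength $n$. These go
from $(0,0)$ to $(2n,0)$ with steps $\u=(1,1)$ and $\d=(1,-1)$, and
stay at nonnegative height. We identify them with words, put
$\D=\bigcup_{n\ge0}\D_n$, and write $|D|$ for the semilength. The
Catalan numbers are $\C_n=|\D_n|$, and $\C(z)=\sum_n\C_nz^n$.

A \emph{peak} is a factor $\u\d$, and $\pk(D)$ is the number of peaks.
A \emph{hill} is a peak that starts at height $0$. An \emph{odd}
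(\emph{even}) \emph{rise} is a letter $\u$ in an odd (even) position.
An \emph{arch} is a word $\u A\d$ with $A\in\D$. It is \emph{small} if
$A$ is empty and \emph{big} otherwise.

A \emph{multitunnel} of $D\in\D_n$ is a factorization $D=ABC$ with $B$
a nonempty Dyck word, drawn as the segment that joins the ends of $B$.
It is a \emph{tunnel} if $B$ is an arch, and then the first and last
steps of $B$ are \emph{partners}. Partners form a noncrossing perfect
matching of the steps, and a factor is a Dyck word exactly when its
steps are matched among themselves. A tunnel is \emph{straddling} if it
has one step in each half of $D$.

A multitunnel has \emph{offset} $m$ if its midpoint has abscissa $n+m$.
Let $\tun_m(D)$ and $\mt_m(D)$ be the numbers of tunnels and of
multitunnels with offset $m$. The tunnels with negative, zero and
positive offset are the \emph{left}, \emph{centered} and \emph{right}
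tunnels, counted by $\lt(D)$, $\ct(D)$ and $\rt(D)$. The midpoint of a
tunnel has the average abscissa of the centers of its two steps, so
\begin{equation}\label{eq:zero}
\sum_m m\,\tun_m(D)=0.
\end{equation}

Let $0\le r\le n$, and call the vertical line with abscissa $n+r$ the
\emph{reference line}. It separates the steps of $D$ into \emph{left
steps} and \emph{right steps}. The \emph{distance} of a step is the
distance from its center to this line. Read the steps at times
$1,\dots,2n$ in decreasing order of distance, the left step first in
case of a tie. The order is
$$1,2,\dots,2r,\quad 2r+1,\ 2n,\ 2r+2,\ 2n-1,\dots.$$
A step \emph{opens} if it is read before its partner, and \emph{closes}
otherwise. The $t$-th letter of $\Phi_r(D)$ is $\u$ if the step read at
time $t$ opens, and $\d$ if it closes. Put $\Phi=\Phi_0$.

\begin{theorem}[\cite{ED}]\label{th:ED}
The map $\Phi_r$ is a bijection of $\D_n$. A tunnel has offset greater
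than $r$ if and only if it is opened by a right step. The map $\Phi$
sends centered tunnels to hills, right tunnels to even rises, and the
left and centered tunnels together to odd rises.
\end{theorem}

Our generating functions are power series in $z$ whose coefficients are
Laurent polynomials in some parameters. Such a series $F$ is
\emph{D-finite} if $LF=0$ for some nonzero
$L=\sum_i P_i\,\partial_z^i$, where the $P_i$ are complex polynomials
in $z$ and the parameters. Algebraic series are D-finite, and D-finite
series are closed under sums, products and $\partial_z$
\cite[Chapter 6]{EC}.

Suppose that $F=\sum_{k\ge0} F_k\varepsilon^k$ is the Taylor expansion
of a D-finite series in one parameter about some point. Then every
$F_k$ is D-finite. Indeed, we may assume that
$L=\sum_j L_j\varepsilon^j$ with $L_0\ne0$, and use induction on
$L_0F_k=-\sum_{j\ge1}L_jF_{k-j}$. If $F$ is algebraic, then so is every
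$F_k$, because derivatives of algebraic series are algebraic, and an
equation not divisible by $\varepsilon$ stays nontrivial at
$\varepsilon=0$.

We also need Szeg\H{o}'s theorem \cite{Sze}: if the coefficients of a
complex power series take finitely many values and are not eventually
periodic, then the unit circle is a natural boundary. Such a series is
therefore not D-finite.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The bijection}\label{sec:bij}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

While $D$ is being read, call a step \emph{pending} if it has been read
and its partner has not. We keep the pending steps in a \emph{pile}. A
left step that opens is placed at the top, and a right step that opens
is placed at the bottom. The size of the pile is the current height of
$\Phi_r(D)$. The next lemma says that the pile is a double-ended queue.
It restates the labelling procedure that inverts $\Phi$ in \cite{ED}.

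\begin{lemma}\label{lem:pile}
A left step that closes is the partner of the top of the pile. A right
step that closes is the partner of the bottom of the pile.
\end{lemma}

\begin{proof}
Place the steps around a circle, so that partners are joined by
noncrossing chords. The steps already read form an arc
$i,i-1,\dots,1,2n,\dots,j$, and the pile lists the pending ones in this
order from top to bottom. Suppose that step $i+1$ closes and that its
partner is not the top. Then the top lies on the arc between $i+1$ and
the partner of $i+1$, while its own partner is unread. The two chords
cross, which is impossible. The case of a right step is symmetric.
\end{proof}

A \emph{strip} of size $n$ is a pair of integer sequences
$(a_t)$, $(b_t)$, for $0\le t\le 2n$, with $a_0=b_0=0$, $a_t\ge b_t$
and $a_{2n}=b_{2n}$. We require that from time $t-1$ to time $t$ only
$a$ changes if $t$ is odd, only $b$ changes if $t$ is even, and that
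the change is $\pm1$. The \emph{cells} of the strip are the pairs
$(t,k)$ with $b_t<k\le a_t$. The differences $a_t-b_t$ are the heights
of a Dyck path, and every Dyck path comes from exactly one strip. This
is a form of the classical correspondence between Dyck paths and pairs
of noncrossing paths (compare \cite{DV}).

Let $\Omega(D)$ be the strip whose heights are those of $\Phi(D)$. By
Theorem~\ref{th:ED}, $\Omega$ is a bijection from $\D_n$ to the set of
strips of size $n$.

A \emph{bar} of a strip is a maximal horizontal run of cells
$(t,k),\dots,(t'-1,k)$. It is \emph{born} at time $t$, \emph{dies} at
time $t'$, and has length $t'-t$. Its \emph{index} is
$$\begin{cases}
t'-t&\text{if the length is odd},\\
4n+1-t-t'&\text{if the length is even}.
\end{cases}$$
For example, the tunnels of $D=\u\d\u\u\d\u\d\d$ have offsets
$-3,1,0,2$, and $\Phi(D)=\u\u\d\u\d\d\u\d$. The bars of $\Omega(D)$
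appear in Figure~\ref{fig:strip}.

\begin{figure}[hbt]
\setlength{\unitlength}{7mm}
\begin{picture}(9,4)(0,-1.9)
\put(1,1){\framebox(2,1){$13$}}
\put(2,0){\framebox(3,1){$3$}}
\put(4,-1){\framebox(2,1){$7$}}
\put(7,0){\framebox(1,1){$1$}}
\put(0,-2){\makebox(1,1){\small $t=$}}
\put(1,-2){\makebox(1,1){\small 1}}
\put(2,-2){\makebox(1,1){\small 2}}
\put(3,-2){\makebox(1,1){\small 3}}
\put(4,-2){\makebox(1,1){\small 4}}
\put(5,-2){\makebox(1,1){\small 5}}
\put(6,-2){\makebox(1,1){\small 6}}
\put(7,-2){\makebox(1,1){\small 7}}
\end{picture}
\caption{\label{fig:strip} The four bars of a strip, with their indices.}
\end{figure}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Properties of $\Omega$ and $\Phi_r$}\label{sec:properties}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In \cite{ED}, each offset $r$ is treated with its own bijection
$\Phi_r$. The map $\Omega$ treats them all together. Note that
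$m\mapsto|4m-1|$ sends $0,1,-1,2,-2,\dots$ to $1,3,5,7,9,\dots$.

\begin{theorem}\label{th:bars}
For every $D\in\D$, the tunnels of $D$ are in bijection with the bars
of $\Omega(D)$ in such a way that
\begin{enumerate}
\item for all $m\in\Z$, tunnels with offset $m$ go to bars of index $|4m-1|$,
\item straddling tunnels go to bars of odd length,
\item right tunnels go to bars born at an even time.
\end{enumerate}
\end{theorem}

\begin{proof}
Write the pile at time $t$ in the cells of column $t$. By
Lemma~\ref{lem:pile}, the pile and the column both change only at the
top at odd times, and only at the bottom at even times. So a step stays
in the same row for as long as it is pending, and that row is vacated
when its partner is read. Hence a tunnel whose steps are read at times
$t<t'$ fills a bar that is born at $t$ and dies at $t'$. Left steps are
read at odd times, which gives (2) and, with Theorem~\ref{th:ED}, (3).

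The center of the step read at time $t$ has abscissa $t/2$ if $t$ is
odd, and $2n-(t-1)/2$ if $t$ is even. So the offset $m$ satisfies
$4m-1=\pm(t'-t)$ if $t'-t$ is odd, and $4m-1=\pm(4n+1-t-t')$ if
$t'-t$ is even. This is (1).
\end{proof}

A bar of small index is thus either near the end of the strip, or short
and joining its two boundaries. In both cases it lies where the strip
is thin. We now make this precise, for all $r$ and for multitunnels as
well.

Fix $K\ge1$. The $t$-th letter of $\Phi_r(D)$ has \emph{type} $\tyc$ if
$t\le2r$. Otherwise it has type $\tyo$ or $\tye$, according to whether
$t$ is odd or even. The \emph{decorated word} of $(D,r)$ is
$\Phi_r(D)$, with each letter labelled by its type and its starting
height, followed by $4K+2$ blanks. Let $V_t$ be its factor of length
$4K+2$ that starts at position $t$.

\begin{lemma}\label{lem:local}
For $|m|\le K$, each of $\tun_{r+m}(D)$ and $\mt_{r+m}(D)$ has the form
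$\sum_{t=1}^{2n}\chi(V_t)$, where $\chi$ takes the values $0$ and $1$
and does not depend on $D$ or $r$. If $\chi(V)=1$, then $V$ stays at
height at most $8K+4$.
\end{lemma}

\begin{proof}
Measure abscissas from the reference line. If the farther endpoint of a
multitunnel is at distance $\delta$, assign to it the first time $t$ at
which a step of distance $\delta-\frac12$ is read. The $t$-th letter
then has type $\tyc$ or $\tyo$. Given such a $t$, the only candidate
with offset $r+m$ lies over the interval $I=[2m-\delta,\delta]$ if
$m\ge0$, and over $I=[-\delta,2m+\delta]$ if $m<0$. We show that $V_t$
decides whether the candidate is a multitunnel, and whether it is a
tunnel.

Right steps are those of type $\tye$. The distance drops by one after a
letter of type $\tyc$ or $\tye$, is unchanged after a letter of type
$\tyo$, and equals $\frac12$ for the last step. So $V_t$ gives the side
of each of its steps, and its distance relative to $\delta$. If $V_t$
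contains a blank, it also gives $\delta$. If not, then $\delta\ge2K+1$.
Moreover, $V_t$ contains every step with distance between $\delta-2K-1$
and $\delta$. It follows that $V_t$ tells whether $I$ has positive
length and lies within the range of the path, which steps of $V_t$ lie
over $I$, and which two of them are the extreme steps over $I$. The
steps read before $V_t$ lie outside $I$, and those read after $V_t$ lie
over $I$.

Let $h$ be the starting height of $V_t$. By Lemma~\ref{lem:pile}, $h$
and the letters of $V_t$ determine which steps of $V_t$ are partners of
each other, and which ones close a step read before time $t$. The
candidate is a multitunnel exactly when the steps outside $I$ are
matched among themselves. This means that the $h$ steps pending before
time $t$ are closed by outside steps of $V_t$, and that the remaining
outside steps of $V_t$ are matched with each other. It is a tunnel
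when, in addition, its extreme steps are partners. All of this is
determined by $V_t$, and it forces $h\le4K+2$, which gives the bound on
the height.
\end{proof}

We use the lemma to count paths with respect to $2K+1$ consecutive
lines, with a variable $y$ for the position of the middle one. Let
$$W_K=\sum_{n\ge0}\sum_{r=0}^n\sum_{D\in\D_n}
u^{\sum_{m\le r}\tun_m(D)}\,v^{\sum_{m>r}\tun_m(D)}\,p^{\pk(D)}\,y^rz^n
\prod_{|m|\le K}x_m^{\tun_{r+m}(D)}w_m^{\mt_{r+m}(D)}.$$
Let $X$ and $Y$ be the power series in $z$ without constant term that
satisfy
\begin{align}
X^2-\bigl(1-(u+v)z+uv(1-p)^2z^2\bigr)X+uvp^2z^2&=0,\label{eq:X}\\
Y^2-\bigl(1-(1+p)uyz\bigr)Y+p\,(uyz)^2&=0.\label{eq:Y}
\end{align}

\begin{theorem}\label{th:window}
For every $K$, the series $W_K$ is a computable rational function of
its variables, $X$ and $Y$, with a denominator that equals $1$ at
$z=0$. For $y=0$ it is a rational function of its variables and $X$,
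and so it is algebraic of degree at most two.
\end{theorem}

\begin{proof}
We sum over decorated words. Give weight $vz$ to each $\u$ of type
$\tye$, weight $uz$ to every other $\u$, and a factor $y$ to each
letter of type $\tyc$ in an even position. By Theorem~\ref{th:ED}, this
accounts for $u,v,y,z$. Lemma~\ref{lem:local} accounts for the $x_m$
and the $w_m$.

A peak of $D$ is a pair of adjacent steps that are partners. By
Lemma~\ref{lem:pile}, two adjacent steps on the same side are partners
exactly when the one read first opens and the other closes. (If a step
read in between removed the first one, the pile would be empty and the
other could not close.) Two adjacent steps on opposite sides are the
last two to be read. So peaks correspond to the following factors,
where $\star$ is any letter: $\u\d$ with $\u$ of type $\tyc$;
$\u\star\d$ with $\u$ not of type $\tyc$; and a final $\u\d$ of types
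$\tyo,\tye$. For $r=0$ this appears in \cite{ED}.

Call a big arch that starts at height $8K+6$ a \emph{block}. Blocks are
disjoint, and they do not meet the factors counted in
Lemma~\ref{lem:local}. A block begins with $\u\u$ and ends with $\d\d$,
so a peak factor that meets a block is contained in it. Contract each
block to one of three new letters, according to whether none, all, or
only some of its letters have type $\tyc$.

The contracted words use a finite alphabet. They are characterized by
conditions on the first and last letters and on pairs of consecutive
letters, since the parity of a position can be read from the height.
The weight outside the blocks is a product of factors, each depending
on at most $4K+2$ consecutive letters. By the transfer-matrix method
\cite[Section 4.7]{EC}, the contracted words have a computable rational
generating function $\mathcal R$. Every cycle in the transfer digraph
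uses an up-step or a block, so the denominator is $1$ when these have
weight zero. We recover $W_K$ by substituting in $\mathcal R$ the
generating functions of the three kinds of blocks, which we now find.

Let $X_\tyo$ and $X_\tye$ count the big arches with no letter of type
$\tyc$ whose first letter has type $\tyo$ and $\tye$ respectively. The
interior of such an arch is a nonempty sequence of arches. There is an
extra factor $p$ if the first of these is small, and another if the
last is small. Thus
$$X_\tyo=uz\left(p^2vz+X_\tye+\frac{(pvz+X_\tye)^2}{1-vz-X_\tye}\right),$$
and the same holds after exchanging $\tyo$ with $\tye$ and $u$ with
$v$. These two equations determine both series. For $X_\tyo=X_\tye$
they both reduce to \eqref{eq:X}, so $X_\tyo=X_\tye=X$, in agreement
with \cite[Lemma 12]{ED}.

The series for blocks entirely of type $\tyc$ satisfies
$Y=uyz\,(puyz+Y)/(1-puyz-Y)$, which is \eqref{eq:Y}.

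In any other block, the letters of type $\tyc$ end at an even height.
So the block factors uniquely as
$(\u A_1\cdots\u A_{2h})(B_{2h}\d\cdots B_1\d)$, where $h\ge1$,
$A_i,B_i\in\D$, and the first bracket consists of the letters of type
$\tyc$. Put
$$P=\frac1{1-puyz-Y},\qquad Q_a=\frac{1+(p-1)az}{1-az-X}.$$
Each $A_i$ contributes $P$. Each $B_i\d$ contributes $Q_u$ for even $i$
and $Q_v$ for odd $i$. There is one more peak if $A_{2h}$ and $B_{2h}$
are both empty. The sum over $h$ is
$$\frac{u^2yz^2PQ_v\,(PQ_u+p-1)}{1-u^2yz^2P^2Q_uQ_v}.$$
This is rational in $X$ and $Y$ and, like $Y$, it vanishes for $y=0$.
\end{proof}

For $p=1$ we have
\begin{equation}\label{eq:X1}
X=\frac{1-(u+v)z-\sqrt{1-2(u+v)z+(u-v)^2z^2}}{2}.
\end{equation}
So the square root found in \cite{ED} for the central line suffices for
any finite set of fixed offsets.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generalization to infinitely many lines}\label{sec:gener}
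%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now let every line contribute. For an arbitrary $f:\Z\to\Z$, put
$f(D)=\sum_m f(m)\,\tun_m(D)$ and
$$F_f=\sum_{D\in\D}x^{\ct(D)}u^{\lt(D)}v^{\rt(D)}s^{f(D)}z^{|D|}.$$
By \eqref{eq:zero}, adding a multiple of $m$ to $f(m)$ does not change
$F_f$. Up to this change, Theorem~\ref{th:window} covers every case in
which $F_f$ is D-finite.

\begin{theorem}\label{th:main}
For any $f:\Z\to\Z$, the following are equivalent:
\begin{enumerate}
\item $f(m+1)-f(m)$ has the same value for all but finitely many $m\in\Z$,
\item $F_f$ is algebraic of degree at most two,
\item $F_f$ is D-finite.
\end{enumerate}
\end{theorem}

The proof uses three lemmas. The first reduces the problem to functions
that are eventually periodic.

\begin{lemma}\label{lem:periodic}
If $F_f$ is D-finite, then there is a rational $\lambda$ such that
$f(m)-\lambda m$ is eventually periodic both as $m\to+\infty$ and as
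$m\to-\infty$.
\end{lemma}

\begin{proof}
For large $n$, the coefficients $Z_n=[z^n]F_f$ satisfy a recurrence
$\sum_{j=0}^Jq_j(n)Z_{n-j}=0$, where the $q_j$ are polynomials in
$n,x,u,v,s$ and $q_0(n)\neq0$. Hence the largest and smallest exponents
of $s$ in $Z_n$ are $O(n)$. That is, $|f(D)|\le\kappa|D|$ for some
constant $\kappa$. The path $\u^a\d^a\u^b\d^b$ has $a$ tunnels with
offset $-b$ and $b$ tunnels with offset $a$, so
$$\left|\frac{f(a)}a+\frac{f(-b)}b\right|\le\frac\kappa a+\frac\kappa b
\qquad(a,b\ge1).$$
Thus $f(m)/m$ has a limit $\lambda$ as $|m|\to\infty$. Letting $a$ or
$b$ tend to infinity gives $|f(m)-\lambda m|\le\kappa$ for $m\neq0$. In
particular, $f(m+1)-f(m)$ takes finitely many values.

The only path of semilength $a+1$ with no hills and one even rise is
$\u\u(\u\d)^{a-1}\d\d$. By Theorem~\ref{th:ED}, only one path of this
semilength has $\ct=0$ and $\rt=1$, and it must be $\u^a\d^a\u\d$.
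Therefore
$$[x^0v^1]F_f=\sum_{a\ge1}u^as^{f(a)+af(-1)}z^{a+1}.$$
Setting $u=1$ and differentiating at $s=1$, we find that
$\sum_{a\ge1}f(a)z^a$ is D-finite. So is its product with $1-z$. By
Szeg\H{o}'s theorem, $f(m+1)-f(m)$ is eventually periodic as
$m\to+\infty$. Reflecting the paths gives the same as $m\to-\infty$. On
each side the mean over a period must be $\lambda$, and the lemma
follows.
\end{proof}

Next we count straddling tunnels with a given offset. Let $\D^0$ be the
set of paths with no centered tunnel, and let
$E=\sum_{D\in\D^0}u^{\lt(D)}v^{\rt(D)}$. Let $T_m$ be the same sum with
each $D$ counted once for each of its straddling tunnels with offset
$m$.

Let $G(u,v)$ count all Dyck paths, with $u$ marking odd rises and $v$
marking even rises, and let $H=G(v,u)$. As in \cite{ED}, cutting at the
first return gives $G=1+uGH$ and $H=1+vGH$. By Theorem~\ref{th:ED}, $E$
is the contribution to $G$ of the paths without hills, so
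$G=E/(1-uE)$. All three series are algebraic. Put $\xi=vG/H$ and
$\eta=uH/G$. Then $H=1+\xi H^2$ and $G=1+\eta G^2$, and so
\begin{equation}\label{eq:change}
H=\C(\xi),\qquad G=\C(\eta),\qquad
u=\frac{\eta\,\C(\eta)}{\C(\xi)},\qquad v=\frac{\xi\,\C(\xi)}{\C(\eta)}.
\end{equation}
Finally, let $\psi_m(\xi)=\sum_{j\ge0}\C_{m+j}\,\xi^j$.

\begin{lemma}\label{lem:T}
For $m\ge1$,
$$T_m=\frac{E^2}{GH}\,(\xi\eta)^m\,\xi\,\psi_m(\xi)^2,\qquad
T_{-m}=\frac{E^2}{GH}\,(\xi\eta)^m\,\eta\,\psi_m(\eta)^2.$$
\end{lemma}

\begin{proof}
By Theorem~\ref{th:bars}, a straddling tunnel with offset $m$ is a bar
that is born at an even time $t$ and dies at time $t+4m-1$. Write
$\Phi(D)=PQR$, where $Q$ consists of the letters in positions
$t,\dots,t+4m-1$. Then $Q$ goes from height $2k-1$ to height $2l-1$ for
some $k,l\ge1$.

The first letter of $Q$ is a $\u$, which puts the marked step under
$2k-1$ others. While this step is pending, the letters in odd positions
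of $\Phi(D)$ change the number of steps above it, and those in even
positions change the number below it. So the bar dies at the required
time if and only if
\begin{enumerate}
\item[(i)] the $2m$ letters of $Q$ in odd positions form a path from
height $2k-1$ that first reaches $-1$ at its last step, and
\item[(ii)] the remaining $2m-1$ letters form a nonnegative path from
height $0$ to height $2l-1$.
\end{enumerate}
Let $\beta_{m,k}$ be the number of nonnegative paths with $2m-1$ steps
from height $0$ to height $2k-1$. The two conditions are independent,
so $Q$ contributes $\beta_{m,k}\beta_{m,l}\,u^{m-k}v^{m+l}$.

The path $\Phi(D)$ must have no hills, and $Q$ does not touch the axis.
Cutting $P$ at its last departure from each height shows that it
contributes $E(uH)^k(vG)^{k-1}$. Cutting $R$ at its first arrival at
each height shows that it contributes $H^lG^{l-1}E$. Therefore
$$T_m=\frac{E^2}{vG^2}\,(uv)^m\Bigl(\sum_{k\ge1}\beta_{m,k}(vGH)^k\Bigr)^2.$$
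Now $(vGH)^k=\xi^k\C(\xi)^{2k}=\sum_j\beta_{j,k}\,\xi^j$, and joining
two paths at their ends gives
$\sum_k\beta_{m,k}\beta_{j,k}=\C_{m+j-1}$. So the inner sum is
$\xi\psi_m(\xi)$. Since $uv=\xi\eta$ and $vG^2=\xi GH$, the first
formula follows. Reflecting the paths in $\D^0$ shows that $E$ is
symmetric and that $T_{-m}(u,v)=T_m(v,u)$, which gives the second.
\end{proof}

The last lemma detects transcendence through a logarithmic singularity,
a method used systematically in \cite{Fla}.

\begin{lemma}\label{lem:log}
Suppose that the sequences $g(m)$ and $g(-m)$, for $m\ge1$, are
eventually periodic with period $N$ and mean zero. If
$$\Theta(\xi,\eta)=\sum_{m\ge1}(\xi\eta)^m
\bigl(g(m)\,\xi\,\psi_m(\xi)^2+g(-m)\,\eta\,\psi_m(\eta)^2\bigr)$$
is algebraic, then $g(m)=0$ for all large $|m|$.
\end{lemma}

\begin{proof}
We use the classical formula $\C_m=\int_0^4\rho^m\,d\nu(\rho)$, where
$\nu$ has density $\frac1{2\pi}\sqrt{(4-\rho)/\rho}$. It gives
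$$\phi_m(\xi):=\frac{\psi_m(\xi)}{\C_m}
=\int_0^4\frac1{1-\rho\xi}\,\frac{\rho^m\,d\nu(\rho)}{\C_m}.$$
So $\phi_m$ is analytic on $U=\mathbb C\setminus[\frac14,\infty)$. On
compact subsets of $U$, it and its first two derivatives are bounded
uniformly in $m$. The probability measures $\rho^m d\nu/\C_m$
concentrate at $4$, so $\phi_m(\xi)\to1/(1-4\xi)$. We also have
$e_m:=\C_m^2/16^m\sim1/(\pi m^3)$. Hence $\Theta$ is analytic on the
star-shaped domain $\{(\xi,\eta)\in U^2:|\xi\eta|<\frac1{16}\}$, and its
algebraic equation holds throughout this domain.

Let $\omega\ne1$ be an $N$-th root of unity, and let $\gamma_\pm$ be
the eventual mean of $\omega^{-m}g(\pm m)$ over a period. Choose $\xi$
with $\xi,\omega\xi\notin[0,\infty)$, avoiding the finitely many values
at which the equation of $\Theta$ vanishes identically. Put
$\eta_0=1/(16\omega\xi)$. The segment from $0$ to $\eta_0$ lies in $U$,
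and
$$\theta(t):=\Theta(\xi,t\eta_0)=\sum_{m\ge1}e_m\,\omega^{-m}t^m\,h_m(t)
\qquad(0\le t<1)$$
is an algebraic function of $t$. Here
$h_m(t)=g(m)\,\xi\,\phi_m(\xi)^2+g(-m)\,t\eta_0\,\phi_m(t\eta_0)^2$.

The functions $h_m,h_m',h_m''$ are uniformly bounded on $[0,1]$. In
particular $h_m(t)=h_m(1)+O(1-t)$, so as $t\to1^-$,
$$\theta''(t)=\sum_{m\ge2}m(m-1)\,e_m\,\omega^{-m}t^{m-2}\,h_m(1)+O(1).$$
We have $m(m-1)e_m\sim1/(\pi m)$. The sequence $\omega^{-m}h_m(1)$
differs by $o(1)$ from a periodic sequence with mean
$$\gamma=\frac{\gamma_+\,\xi}{(1-4\xi)^2}+\frac{\gamma_-\,\eta_0}{(1-4\eta_0)^2}
=\frac{\gamma_+\,\xi}{(1-4\xi)^2}+\frac{\gamma_-\,\omega\xi}{(1-4\omega\xi)^2}.$$
Thus $\theta''(t)=(\gamma/\pi+o(1))\log\frac1{1-t}$.

Being algebraic, $\theta''$ has a Puiseux expansion at $t=1$, so it is
either bounded or grows like a negative power of $1-t$. Hence
$\gamma=0$. This holds for infinitely many $\xi$, and so identically in
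$\xi$. The poles $\frac14$ and $\frac1{4\omega}$ are distinct, so
$\gamma_+=\gamma_-=0$. The same is true for $\omega=1$ by hypothesis.
All the Fourier coefficients of the two periodic tails of $g$ therefore
vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Assume (1). By \eqref{eq:zero} we may suppose that $f(m)=c_-$ for
$m<-K$ and $f(m)=c_+$ for $m>K$. In $W_K$, put $y=0$ and $p=w_m=1$, and
replace $u,v$ by $us^{c_-},vs^{c_+}$. Then put
$x_0=xs^{f(0)-c_-}/u$, and $x_m=s^{f(m)-c_\pm}$ for $\pm m>0$. The
result is $F_f$, so (2) follows from Theorem~\ref{th:window}. Clearly
(2) implies (3).

Assume (3). Multiplying $f$ by a positive integer replaces $s$ by a
power of $s$, and changing $f(0)$ rescales $x$. So by
Lemma~\ref{lem:periodic} and \eqref{eq:zero}, we may suppose that
$f(0)=0$, that $f=f_+$ on $m\ge K$, and that $f=f_-$ on $m\le-K$, where
$f_\pm:\Z\to\Z$ have period $N$. We must show that $f_+$ and $f_-$ are
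constant. The plan is to show that $F_f$ is rational in $x$, that one
of its poles is algebraic, and that the derivative of this pole at
$s=1$ involves $\Theta$.

We cut at the outermost centered tunnel, as in \cite{Eli02}. A path
with $k+1$ centered tunnels is uniquely $D=A\u B\d C$, where
$\ct(B)=k$ and $A,C$ are the two halves of a path $D'\in\D^0$. The
tunnels of $B$ and the straddling tunnels of $D'$ keep their offsets in
$D$. With $j=|B|+1$, the offsets of the tunnels inside $A$ decrease by
$j$, and those of the tunnels inside $C$ increase by $j$. No offset
changes sign. If $k\ge K$, then $j>K$, and so $f(D)=f(B)+f_j(D')$,
where
$$f_j(D')=\sum_{\text{straddling}}f(m)+\sum_{\text{inside }A}f_-(m-j)
+\sum_{\text{inside }C}f_+(m+j).$$
The sums are over tunnels of $D'$, and $m$ is the offset in $D'$. Note
that $f_j$ depends only on $j$ modulo $N$.

Let $\Lambda=\mathbb C[u,v,s^{\pm1}][[z]]$. Split $[x^k]F_f$ according
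to the semilength modulo $N$, to obtain a vector
$\mathbf a_k\in\Lambda^N$. For $k\ge K$ we have
$\mathbf a_{k+1}=zM\mathbf a_k$, where
$$M_{i',i}=\sum_{\substack{D'\in\D^0\\ |D'|+i+1\equiv i'}}
u^{\lt(D')}v^{\rt(D')}s^{f_{i+1}(D')}z^{|D'|}\qquad(i,i'\in\Z/N\Z).$$
At $z=0$, this is the permutation matrix of an $N$-cycle. By Hensel's
lemma, $M$ has an eigenvalue $\mu_\omega\in\Lambda$ with constant term
$\omega$ for each $N$-th root of unity $\omega$. These eigenvalues and
their differences are units of $\Lambda$, so the spectral projections
$\Pi_\omega$ have entries in $\Lambda$. Since $z^K$ divides
$\mathbf a_K$, there are $\sigma_\omega\in\Lambda$ such that
$[x^k]F_f=\sum_\omega\sigma_\omega(z\mu_\omega)^k$ for $k\ge K$. Thus
\begin{equation}\label{eq:poles}
F_f=(\text{a polynomial in $x$ over $\Lambda$})
+\sum_\omega\frac{\sigma_\omega}{1-xz\mu_\omega}.
\end{equation}
At $s=1$, all the row and column sums of $M$ are $E(uz,vz)$, so this is
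the value of $\mu_1$. At $s=1$ we also have
$[x^k]F_f=z^kE(uz,vz)^{k+1}$. The $\mu_\omega$ remain distinct there,
and it follows that $\sigma_1\ne0$.

Let $L=\sum_{i\le d}P_i\,\partial_z^i$ annihilate $F_f$, with
$P_d\ne0$. Apply $L$ to \eqref{eq:poles}, viewed as a rational function
of $x$ over the fraction field of $\Lambda$. The only term that can
have a pole of order $d+1$ at $x=1/(z\mu_1)$ is
$$\frac{P_d\;d!\,\sigma_1\,\bigl(x\,\partial_z(z\mu_1)\bigr)^d}
{(1-xz\mu_1)^{d+1}}.$$
Since $\sigma_1\neq0$ and $\partial_z(z\mu_1)=1+O(z)$, the polynomial
$P_d$ vanishes at $x=1/(z\mu_1)$. Hence $\mu_1$ is algebraic, and so is
$\partial_s\mu_1|_{s=1}$.

Let $\mathbf 1$ be the all-ones vector. The eigenvector
$\mathbf e=\Pi_1\mathbf 1$ equals $\mathbf 1$ at $s=1$. Differentiating
$M\mathbf e=\mu_1\mathbf e$ at $s=1$ and multiplying on the left by
$\mathbf 1^T$ gives
$$\partial_s\mu_1|_{s=1}=\frac1N\,\mathbf 1^T(\partial_sM|_{s=1})\mathbf 1
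=\sum_{D'\in\D^0}(uz)^{\lt(D')}(vz)^{\rt(D')}\;\frac1N\sum_{j=1}^Nf_j(D').$$
This depends only on $uz$ and $vz$, which we rename $u$ and $v$. Let
$c_\pm$ be the mean of $f_\pm$, and put $g(m)=f(m)-c_\pm$ for
$\pm m>0$. Then
$$\frac1N\sum_{j=1}^Nf_j(D')=c_-\lt(D')+c_+\rt(D')+\sum_{\text{straddling}}g(m).$$
By Lemma~\ref{lem:T},
$$\partial_s\mu_1|_{s=1}=c_-\,u\,\partial_uE+c_+\,v\,\partial_vE
+\frac{E^2}{GH}\,\Theta(\xi,\eta).$$
The series $E,G,H$ and the change of variables \eqref{eq:change} are
algebraic, so $\Theta$ is algebraic. By Lemma~\ref{lem:log}, $f_+=c_+$
and $f_-=c_-$.
\end{proof}

The variables $x,u,v$ cannot all be removed from
Theorem~\ref{th:main}. Suppose that $f$ has period $N$ on all of $\Z$.
For $a,b\in\Z/N\Z$, let $S_{a,b}$ be the sum of
$s^{\sum_mf(a+m)\tun_m(D)}z^{|D|}$ over the paths with $|D|\equiv b$.
Cutting at the first return gives the finite algebraic system
$$S_{a,b}=\delta_{b,0}+z\sum_{i+j+1\equiv b}s^{f(a-j)}S_{a-j,i}\,S_{a+i+1,j},$$
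so $F_f$ becomes algebraic at $x=u=v=1$. We have not classified the
functions $f$ for which this specialization is D-finite.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Connection to 132-avoiding permutations}\label{sec:perm}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\S_n(132)$ be the set of permutations $\pi=\pi_1\cdots\pi_n$ with
no indices $i<j<k$ such that $\pi_i<\pi_k<\pi_j$. Put
$\alpha_m(\pi)=\#\{i:\pi_i=i+m\}$. The numbers of \emph{fixed points}
and \emph{excedances} are $\fp=\alpha_0$ and $\exc=\sum_{m>0}\alpha_m$,
and $\des(\pi)=\#\{i:\pi_i>\pi_{i+1}\}$ is the number of
\emph{descents}.

The distribution of $\fp$ on $\S_n(132)$ was found in \cite{RSZ}, and
that of $(\fp,\exc)$ in \cite{Eli02}, with a bijective proof in
\cite{EliPak}. The results of \cite{ED} give the distribution of
$(\fp,\exc,\des)$, and that of $(\alpha_r,\sum_{m>r}\alpha_m)$ for a
single $r$.

We pass to paths with Krattenthaler's bijection
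$\varphi:\S_n(132)\to\D_n$ \cite{Kra}, oriented as in \cite{ED}. Write
$\pi=\pi'\,n\,\pi''$, where all the entries of $\pi'$ exceed those of
$\pi''$. After standardizing $\pi'$, the map is
$\varphi(\pi)=\varphi(\pi'')\,\u\,\varphi(\pi')\,\d$. Let $a$ and $b$
be the lengths of $\pi'$ and $\pi''$. The entry $n$ has $\pi_i-i=b$,
and the new tunnel has offset $b$. Differences and offsets coming from
$\pi'$ both increase by $b$, and those coming from $\pi''$ both
decrease by $a+1$. By induction,
$\alpha_m(\pi)=\tun_m(\varphi(\pi))$ for all $m$. Also
$\des(\pi)+1=\pk(\varphi(\pi))$ for $n\ge1$, as noted in \cite{ED}.
Theorems~\ref{th:window} and~\ref{th:main} now read as follows.

\begin{corollary}\label{cor:perm}
\begin{enumerate}
\item The generating function for 132-avoiding permutations by $\exc$,
$\des$ and any finite number of the $\alpha_m$ is algebraic of degree
at most two.
\item For $f:\Z\to\Z$, the series
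$$\sum_{n\ge0}\sum_{\pi\in\S_n(132)}
x^{\fp(\pi)}v^{\exc(\pi)}s^{\sum_if(\pi_i-i)}z^n$$
is algebraic of degree at most two if $f(m+1)-f(m)$ has the same value
for all but finitely many $m$, and is not D-finite otherwise.
\end{enumerate}
\end{corollary}

Nothing is lost by setting $u=1$ here, since $\lt+\ct+\rt=n$. As a
special case, for $S\subseteq\Z$ the joint generating function for
$\fp$, $\exc$ and $\#\{i:\pi_i-i\in S\}$ is D-finite exactly when $S$
is a finite union of bounded or unbounded intervals. It is not
D-finite when $S$ is the set of even integers.

The number of fixed points of a random element of $\S_n(132)$ has a
negative binomial limit law \cite{HRS}. This extends to several
diagonals in the following form.

\begin{corollary}\label{cor:limit}
For $\pi$ uniform in $\S_n(132)$, the vector
$(\alpha_m(\pi))_{|m|\le K}$ converges in distribution as $n\to\infty$.
The limit has a rational probability generating function with rational
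coefficients.
\end{corollary}

\begin{proof}
Put $u=v=p=w_m=1$ and $y=0$ in the proof of Theorem~\ref{th:window}.
Then $W_K=\mathcal R(\mathbf x,z,X)$, where $\mathbf x=(x_m)$ and
$X=\frac12(1-2z-\sqrt{1-4z})$. Discard the states of the transfer
matrix that no contracted word uses. The entries have nonnegative
coefficients, and the sum over all words at
$(\mathbf 1,\frac14,\frac14)$ is $\C(\frac14)=2$. So the spectral
radius at this point is less than one, and $\mathcal R$ is analytic
near the closed polydisc $|x_m|\le1$, $|z|,|X|\le\frac14$.

Since $|X|\le\frac14$ for $|z|\le\frac14$, singularity analysis
\cite[Chapter VI]{FS} applies at $z=\frac14$. The coefficient of
$\sqrt{1-4z}$ is $-\frac12\partial_X\mathcal R$ in $W_K$ and $-2$ in
$\C(z)$. Therefore
$$\frac{[z^n]W_K}{\C_n}\longrightarrow
\frac14\,\partial_X\mathcal R\left(\mathbf x,\tfrac14,\tfrac14\right)
\qquad(|x_m|\le1).$$
The limit is rational and continuous at $\mathbf x=\mathbf 1$, and
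L\'evy's continuity theorem finishes the proof.
\end{proof}

For few diagonals, Theorem~\ref{th:bars} gives closed formulas
directly. We work out the case of two adjacent ones.

\begin{theorem}\label{th:two}
Let $X$ be given by \eqref{eq:X1} with $u=1$, and put $\tau=(q-1)vz$
and $J=1-qvz-(1-\tau)X$. Then
$$\sum_{n\ge0}\sum_{\pi\in\S_n(132)}
x^{\fp(\pi)}q^{\alpha_1(\pi)}v^{\exc(\pi)}z^n
=\frac{J+z\tau}{(1+z-xz)J-z(1-\tau)}.$$
\end{theorem}

\begin{proof}
Let $D=\varphi(\pi)$. The variables $x$ and $v$ mark the hills and even
rises of $\Phi(D)$, and $q$ marks the bars of index $3$. By conditions
(i) and (ii) in the proof of Lemma~\ref{lem:T}, a bar of length $3$ is
a factor $\u\d\u\d$ of $\Phi(D)$ that starts at height $1$. A bar of
even length and index $3$ is born at time $2n-2$ and dies at time $2n$.
There is one exactly when $\Phi(D)$ ends in $\u\d\d$.

The interior of a big arch that starts on the axis is a nonempty
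sequence of small arches, of weight $vz$, and big arches, of total
weight $X$. Each pair of consecutive small arches gets a factor $q$. So
a possibly empty run of small arches contributes $(1-\tau)/(1-qvz)$,
and a possibly empty sequence contributes $S=(1-\tau)/J$. In the last
arch of $\Phi(D)$, the final run contributes $1/(1-qvz)$ instead, and
the sequence contributes $S'=1/J$. The generating function is
$$1+\frac{xz+z(S'-1)}{1-xz-z(S-1)},$$
which simplifies to the stated expression.
\end{proof}

The expansion begins
$$1+xz+(x^2+qv)z^2+(x^3+xqv+xv+q^2v^2+v)z^3+\cdots,$$
where the five terms in $z^3$ come from $123$, $213$, $321$, $231$ and
$312$. Setting $x=q=0$ and $v=1$ counts the 132-avoiding permutations
with $\pi_i\notin\{i,i+1\}$ for all $i$, the restriction in the
straight m\'enage problem. The series is then
$1+z^3+3z^4+9z^5+\cdots$. Its coefficient of $\sqrt{1-4z}$ at
$z=\frac14$ is $-24/49$, so by the proof of Corollary~\ref{cor:limit}
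the proportion of these permutations in $\S_n(132)$ tends to $12/49$.

\end{document}
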